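\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\gamma^{\mathrm{ID}}}

\title{A sharp five-eighths bound for identifying codes\\in graphs of girth at least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a set of vertices that meets the closed neighbourhoods in distinct nonempty sets. Balbuena, Foucaud and Hansberg proved that a graph of order $n$, girth at least~$5$ and minimum degree at least~$2$ has an identifying code of size at most $5n/7$. We lower this bound to $5n/8$ for all connected graphs of this kind except the cycles $C_7$, $C_9$ and $C_{11}$, and we show that $\lfloor 5n/8\rfloor$ is attained for every $n\geq 36$. When $\ell$ vertices of degree~$1$ are allowed, our bound becomes $(5n+3\ell)/8$, which improves the bound $(5n+2\ell)/7$ of Foucaud and Lehtil\"a.
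\end{abstract}

\section{Introduction}

Suppose that sensors are placed on some vertices of a network, and that a sensor reacts to a fault at its own vertex or at an adjacent one. The placement is an identifying code if the set of reacting sensors always reveals a single fault and determines its position. The notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL98}. Some graphs need a sensor on almost every vertex, but this cannot happen without short cycles or vertices of small degree. In this paper we determine the worst case exactly for large connected graphs of girth at least~$5$ and minimum degree at least~$2$.

\medskip
\noindent\emph{Definitions.} Graphs are finite and simple, and $n$ denotes the order of the graph $G$. We write $N[v]$ for the closed neighbourhood of $v$, $d_H(v)$ for its degree in a subgraph $H$, and $G[X]$ for the subgraph induced by $X$. For an induced subgraph $H$, we let $H+v=G[V(H)\cup\{v\}]$. A \emph{$k$-path} is a path with $k$ vertices. Forests have infinite girth. A vertex of degree~$1$ in $G$ is \emph{pendant}, and $\ell$ is the number of pendant vertices. The word \emph{leaf} refers to the degree inside a given subtree.

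\begin{definition}[\cite{KCL98}]
A set $C\subseteq V(G)$ is an \emph{identifying code} of $G$ if the sets $N[v]\cap C$, for $v\in V(G)$, are nonempty and pairwise distinct. The least size of such a set is denoted by $\M(G)$.
\end{definition}

\noindent\emph{Related work.} McCuaig and Shepherd~\cite{MS89} showed that Ore's bound $n/2$ on the domination number drops to $2n/5$ for connected graphs of minimum degree at least~$2$, once seven small graphs are excluded. We prove a result of the same type for identifying codes.

For girth at least~$5$ and large minimum degree $\delta$, Foucaud and Perarnau~\cite{FP12} obtained $\M(G)=O(n\log\delta/\delta)$. Balbuena, Foucaud and Hansberg~\cite{BFH15} proved $\M(G)\leq 5n/7$ for $\delta\geq2$, and $\M(G)\leq31n/45$ for connected cubic graphs. The first bound is attained by $C_7$, but their large connected examples only approach the ratio $3/5$, and they left open whether $5/7$ is asymptotically tight. Foucaud and Lehtil\"a~\cite{FL22} extended the bound to $(5n+2\ell)/7$ for graphs with pendant vertices. They also built connected graphs with $\delta=2$, girth~$7$ and $\M(G)=5(n-1)/8$, and suggested that excluding $C_7$ might allow a better upper bound. For cubic graphs, $\M(G)\leq 2n/3$ follows from a theorem of Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL} on triangle-free graphs of bounded degree. To our knowledge these are the best earlier bounds, and they leave the following question.

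\begin{question}[\cite{BFH15,FL22}]\label{q}
How large can $\M(G)$ be for a connected graph $G$ of large order $n$, girth at least~$5$ and minimum degree at least~$2$?
\end{question}

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|c|c|c}
 & earlier upper bound & new upper bound & examples\\
\hline
pendant vertices allowed & $(5n+2\ell)/7$ \cite{FL22} & $(5n+3\ell)/8$ & stars\\
$\delta\geq2$ & $5n/7$ \cite{BFH15} & $5n/8$ & $\lfloor5n/8\rfloor$ for all $n\geq36$\\
cubic & $2n/3$ \cite{CFHL} & $5n/8$ & $n/2$ for $n=12$ \cite{BFH15}
\end{tabular}
\caption{Bounds on $\M$ for connected graphs of order $n\geq3$ and girth at least~$5$, other than $C_7$, $C_9$ and $C_{11}$.}\label{tab}
\end{table}

\noindent\emph{Our results and structure of the paper.} The answer to Question~\ref{q} is $\lfloor5n/8\rfloor$. Section~\ref{sec:UB} proves the upper bound, in the general form $(5n+3\ell)/8$ (Theorem~\ref{thm:main}). Section~\ref{sec:cons} gives matching examples, and Section~\ref{sec:conclu} lists the problems that remain. Table~\ref{tab} compares the old and new bounds. As in the path cover method of Reed~\cite{R96}, used in~\cite{BFH15}, we choose an extremal decomposition of the graph and study it by local exchanges. Our decomposition is a packing of copies of a six-vertex tree. Each copy needs only three code vertices, and this saving pays for the rest of the graph.

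\section{Upper bounds using packings of spiders}\label{sec:UB}

Throughout this section, $G$ is a connected graph of order $n\geq3$ and girth at least~$5$. An induced cycle of length $7$, $9$ or $11$ is called \emph{bad}.

\subsection{Preliminary lemmas and definitions}

Given $C\subseteq V(G)$, a component of $G[C]$ is \emph{large} if it has at least three vertices. We use the following criterion.

\begin{lemma}[{\cite[Lemma 5]{BFH15}}]\label{lem:crit}
A set $C\subseteq V(G)$ is an identifying code of $G$ provided that
\begin{itemize}
\item[(i)] no component of $G[C]$ has order $2$, and
\item[(ii)] every vertex outside $C$ either has two neighbours in $C$ or is assigned an \emph{owner}, that is, a neighbour in a large component of $G[C]$, and no vertex owns two vertices.
\end{itemize}
\end{lemma}

The \emph{gain} of a vertex set $X$ is $5|X|-8|C\cap X|$. An \emph{anchor} is a vertex of $C$ that does not lie in a component of $G[C]$ of order~$2$. Thus a vertex of $C$ adjacent to an anchor lies in a large component.

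We describe a subset of a path or cycle by a binary word, where $1$ means membership and $*$ denotes zero or more repetitions. The patterns below are of the standard kind for paths and cycles~\cite{BCHL04,GMS06}, and the argument for (h) is adapted from the bound for bipartite graphs in~\cite{FL22}.

\begin{lemma}\label{lem:pat}
Let $K$ be an induced subgraph of $G$ of order $k$, all of whose neighbours in $C\setminus V(K)$ are anchors. Call a vertex of $K$ \emph{anchored} if it has such a neighbour. With each of the following choices of $C\cap V(K)$, the conditions of Lemma~\ref{lem:crit} hold at the vertices of $K$, with all owners in $K$.
\begin{center}
\upshape
\begin{tabular}{c|l|l|c}
 & $K$ & pattern & gain\\
\hline
(a) & path, $k$ odd & $1(01)^*$ & $k-4$\\
(b) & path, $k\geq4$ even & $(10)^*1110$ & $k-8$\\
(c) & path, $k$ even, first vertex anchored & $(01)^*$ & $k$\\
(d) & path, $k$ odd, both ends anchored (twice if $k=1$) & $0(10)^*$ & $k+4$\\
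(e) & even cycle; $5$-cycle & $(10)^*$; $01110$ & $k$; $1$\\
(f) & cycle, $k\geq7$ odd & $11110(10)^*$ & $k-12$\\
(g) & odd cycle, first vertex anchored & $110(10)^*$ & $k-4$\\
(h) & tree, $k\geq3$, all but $t$ specified leaves anchored & see the proof & $\geq k-4t$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In (a)--(g), no maximal run of ones has length~$2$, except the run in (g), which is adjacent to an anchor. Each zero has two neighbours in $C$, except the last zero in (b) and the two zeros of the $5$-cycle. These are owned by the adjacent end of the run $111$.

For (h), let $A$ be one of the two colour classes of $K$, and put $A$ in $C$. If $s\in A$ is adjacent to at least two specified leaves, add all of them. If $s\in A$ is adjacent to exactly one specified leaf, let $s$ own it, and add another neighbour $r$ of $s$ in $K$. This vertex $r$ is anchored or has a second neighbour in $A$, so $s$ lies in a large component. Every other vertex of $K$ outside $C$ has two neighbours in $C$, and no component of order~$2$ arises. The sets obtained from the two colour classes have total size at most $k+t$, and we take the smaller one.
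\end{proof}

\begin{definition}
A \emph{spider} is a subgraph, not necessarily induced, formed by a path $z_1-x_1-x_0-x_2-z_2$ and an edge $x_0z_0$ to a sixth vertex. Its \emph{centre} is $x_0$, and its \emph{legs} are $x_1z_1$, $x_2z_2$ and $z_0$. Its \emph{body} is $\{x_0,x_1,x_2\}$ and its \emph{feet} are $z_0,z_1,z_2$. The feet $z_1$ and $z_2$ are \emph{outer}.

A \emph{broom of span $k$}, where $k\geq3$, is a tree obtained from a $k$-path by attaching one or more new leaves, each to the second or to the penultimate vertex. A \emph{star} is a broom of span~$3$. A leaf of a broom is a \emph{twin leaf} if its neighbour has degree at least~$3$ in the broom.
\end{definition}

A broom has at most one leaf that is not a twin leaf. Deleting a twin leaf from a broom of span $k$ gives a broom of span $k$ or a $k$-path.

\begin{lemma}\label{lem:free}
A cycle of $G$ together with an adjacent vertex outside it contains a spider. A connected induced subgraph of $G$ without a spider is a path, a cycle or a broom.
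\end{lemma}

\begin{proof}
The first statement holds because cycles have length at least~$5$. Applied to a shortest cycle, it shows that the subgraph in the second statement is a cycle or a tree. In a tree without a spider, a vertex of degree at least~$3$ has at most one neighbour that is not a leaf. Hence the vertices that are not leaves form a path whose inner vertices have degree~$2$ in the tree.
\end{proof}

The \emph{deficiency} of a vertex $v$ in an induced subgraph $H$ is $\max\{0,2-d_H(v)\}$. Let $w(H)$ be the sum of the deficiencies plus the number of components of $H$ that are cycles. The following facts are immediate from this definition.

\begin{observation}\label{obs:w}
Let $H$ be an induced subgraph of $G$.
\begin{itemize}
\item[(i)] The difference $w(H-y)-w(H)$ is $-2$ if $y$ is isolated, $-1$ if $y$ is a twin leaf of a broom component, $0$ if $y$ is an end of a path component of order at least $2$, and $1$ if $y$ lies on a cycle component.
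\item[(ii)] Let $z\notin V(H)$. The difference $w(H+z)-w(H)$ is at most $2$. It is at most $0$ if $z$ has a neighbour of degree at most $1$ in $H$. If $z$ has two such neighbours, it is at most $-2$, unless $z$ lies on a cycle component of $H+z$, in which case it is $-1$.
\end{itemize}
\end{observation}

\subsection{An extremal packing}\label{sec:pack}

Assume that $G$ is not a bad cycle. A \emph{lollipop} consists of a bad cycle $Q$, a vertex $v\notin V(Q)$ and an edge $uv$ with $u\in V(Q)$, such that every edge leaving $Q$ is incident with $u$ or $v$. Only $u$ and $v$ can have neighbours outside the lollipop. Fix a maximal family of vertex-disjoint lollipops, and let $G'$ be the graph left after deleting them.

Choose a family of vertex-disjoint spiders in $G'$, and let its \emph{remainder} $R$ be the subgraph induced by the other vertices of $G'$. We make the choice so that
\begin{itemize}
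\item[(E1)] the number of spiders is maximum;
\item[(E2)] subject to this, $w(R)$ is minimum;
\item[(E3)] subject to this, $R$ has as few components of order $2$ as possible.
\end{itemize}
Every family satisfying (E1) has a remainder without spiders. In particular, the components of $R$ are paths, cycles and brooms. A vertex of $R$ is \emph{loose} if it is isolated in $R$ or is a twin leaf of a component of $R$.

We select some of the edges leaving $R$ and call them \emph{links}.
\begin{itemize}
\item At every non-pendant vertex $y$ that is loose or is an end of a path component of order $2$, $3$, $4$ or $6$, select $2-d_R(y)$ edges leaving $R$.
\item For every component of $R$ that is a bad cycle and has no neighbour in a chosen lollipop, select two disjoint edges leaving it.
\end{itemize}
The second selection is possible. Some edge leaves the cycle, since $G$ is connected and is not a bad cycle. If no two leaving edges were disjoint, they would all share a vertex, and we could add a lollipop to our maximal family.

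The next two lemmas restrict the links at a chosen spider $S$.

\begin{lemma}\label{lem:exch}
Let $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] If $x_i$ is linked to a loose vertex, then $z_i$ has no link.
\item[(ii)] If $z_0$ is linked to a loose vertex $y$, then $z_i$ has no link other than possibly $z_iy$.
\item[(iii)] If $z_0$ has a link, then $z_i$ has at most one link, and $z_i$ is not linked to a broom of span at least $4$.
\item[(iv)] If $z_0$ is linked to a $2$-path of $R$ and $z_i$ is linked to another component $K$ of $R$, then $K$ is a single vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be the vertex linked to $x_i$ in (i), and to $z_0$ in the other parts. The set $(V(S)\setminus\{z_i\})\cup\{y\}$ carries a spider with centre $x_0$. Replacing $S$ by it gives the remainder $R'=(R-y)+z_i$. So $R'$ has no spider and $w(R')\geq w(R)$. By Lemma~\ref{lem:free}, $z_i$ is not linked to a cycle that avoids $y$. Thus every vertex linked to $z_i$ has degree at most $1$ in $R$, unless it lies on a bad cycle together with $y$.

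If $y$ is loose and $z_i$ is linked to a vertex other than $y$, then $w(R')\leq w(R-y)<w(R)$ by Observation~\ref{obs:w}, a contradiction. This proves (ii). It also proves (i), because $G$ has no triangle.

For (iii), note that a twin leaf has at most one link. By (ii) we may therefore assume that $y$ is not loose. Then $y$ lies in no broom, and $z_0y$ is its only link. If $z_i$ were linked to a twin leaf of a broom of span at least $4$, then the neighbour of that leaf in the broom would be the centre of a spider in $R'$.

Now suppose that $z_i$ has two links $z_iy'$ and $z_iy''$. If $y$ is an end of a path, Observation~\ref{obs:w} gives $w(R')<w(R)$. Hence $y$ lies on a bad cycle $Q$. As $Q$ has only two links, we may assume that $y'\notin V(Q)$. If $y''$ were an inner vertex of the path $Q-y$, it would be the centre of a spider in $R'$ with a leg $z_iy'$. So both $y'$ and $y''$ have degree at most $1$ in $R-y$. Since $w(R')\geq w(R)$, Observation~\ref{obs:w} shows that $z_i$ lies on a cycle component $Q'$ of $R'$. The path $Q'-z_i$ contains $y'$, so it is disjoint from $Q$. Then $Q+z_0$ and $Q'+x_i$ contain two disjoint spiders that can replace $S$, contrary to (E1).

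In (iv) we have $w(R')\leq w(R-y)=w(R)$. If $K$ had at least two vertices, the component of $z_i$ in $R'$ would have at least three. Then $R'$ would have fewer components of order $2$ than $R$, contrary to (E3).
\end{proof}

Two links at the same foot form a \emph{crowded pair} if they go to the same $4$-path of $R$, or if one goes to a $2$-path of $R$ and the other to a $2$-path, a $3$-path or a star of $R$. Here and below, the paths and stars in question are components.

\begin{lemma}\label{lem:crowd}
If a foot $z$ of $S$ has a crowded pair of links, then $S$ has an outer foot $z'\neq z$ all of whose links, if any, go to $2$-paths that are also linked to $z$.
\end{lemma}

\begin{proof}
By symmetry let $z\in\{z_0,z_1\}$. Suppose that every outer foot other than $z$ has a link that does not go to a $2$-path linked to $z$, and fix one such link for each of these feet.

Assume first that the crowded pair involves no star. Then $R$ has disjoint edges $ab$ and $cd$ such that the pair is $za,zc$. For $U=\{a,b,c,d\}$ we have $w(R-U)\leq w(R)-2$, and the fixed links avoid $U$. Replace $S$ by the spider with centre $z$ whose legs are $ab$, $cd$ and the neighbour of $z$ in the body of $S$. The new remainder $R'$ arises from $R-U$ by adding the paths $z_1-x_1$ and $z_2-x_2$ if $z=z_0$, and the path $z_2-x_2-x_0-z_0$ if $z=z_1$.

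Each added path has a fixed link at its first vertex. This link does not go to a cycle, since $R'$ has no spider. A vertex of a tree component has no more links than its deficiency, so each fixed link lowers the total deficiency of the vertices of $R-U$ by one. On an added path only the last vertex can have positive deficiency, and that deficiency is at most one. It is zero if the path lies on a new cycle component. Hence $w(R')\leq w(R-U)<w(R)$, contrary to (E2).

Assume now that the pair is $za,zc$, where $ab$ is a $2$-path and $c$ is a leaf of a star. Lemma~\ref{lem:exch}(ii) gives $z=z_1$. Replace $S$ by the spider with centre $z_1$ and legs $ab$, $x_1x_0$ and $c$. Deleting $a,b,c$ from $R$ lowers $w$ by $3$. Adding the path $z_2-x_2$ does not raise $w$, as above, and adding $z_0$ raises it by at most $2$. This again contradicts (E2).
\end{proof}

\subsection{Identifying codes}

\begin{theorem}\label{thm:main}
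Let $G$ be a connected graph of order $n\geq3$ and girth at least $5$, with $\ell$ pendant vertices. If $G$ is not $C_7$, $C_9$ or $C_{11}$, then
\[
\M(G)\leq\frac{5n+3\ell}{8}.
\]
\end{theorem}

\begin{proof}
Choose lollipops, spiders and links as in Section~\ref{sec:pack}. For each lollipop, put $v$ in $C$ and use pattern (g) on $Q$, starting at $u$. Then $u$ and $v$ lie in a large component, and the lollipop has gain $|V(Q)|-7\geq0$. For each spider, put the body in $C$ and let $x_i$ own $z_i$ for $i=0,1,2$. The spider has gain $6$.

The vertices of $R$ are initially \emph{open}. To \emph{close} a vertex is to decide whether it belongs to $C$. An \emph{open component} is a component of the subgraph induced by the open vertices, and a link is \emph{open} while its end in $R$ is open. A link becomes \emph{marked} when we allow the patterns of Lemma~\ref{lem:pat} to use its other end as an anchor. We verify in Step~5 that the vertices used in this way are anchors of the final code.

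\medskip
\noindent\emph{Accounting.} Give every pendant vertex a credit of $3$. In addition, divide the gain $6$ of each spider among its feet as follows.
\begin{itemize}
\item If $z_0$ has no link, then $z_1$ and $z_2$ get $3$ each and are \emph{rich}.
\item If $z_0$ has a link, then $z_0$ gets $3$ and is \emph{rich}, while $z_1$ and $z_2$ get $3/2$ each and are \emph{poor}.
\end{itemize}
A foot outside $C$ is \emph{idle}, and the words rich and poor apply only to idle feet. A poor foot may become rich, but never the reverse. By Lemma~\ref{lem:exch}(iii), a poor foot has at most one link. We maintain that an idle foot with an open link holds at least $3$ if it is rich, and at least $3/2$ if it is poor.

Every decrease in the total gain of the non-open vertices will be paid from these credits. Every credit received later will come from an increase in that gain, except for certain advances that are eventually repaid. So if we close all vertices without overdrawing a credit, then $3\ell+5n-8|C|\geq0$, as required. We use three operations.

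\medskip
\noindent\emph{Activation.} To activate a vertex $v\in C$, mark its links and treat each open component linked to $v$ as follows.
\begin{itemize}
\item A path of even order or a bad cycle is closed by (c) or (g), and $v$ receives the gain. This is $2$, $4$ or $6$ for a path, and at least $3$ for a cycle.
\item A $3$-path whose other link is unmarked stays open, and $v$ receives an advance of $2$.
\item A $3$-path whose other link is marked is closed by (d). From its gain $7$, the vertex $v$ receives $5$, and the rest repays the advance, if there was one.
\end{itemize}

\noindent\emph{Doubling.} To double an idle foot $z$, add it to $C$ at a cost of $8$ and activate it. Moreover, if $z$ is linked to an open $1$-path or to a twin leaf of an open broom, close one such vertex by leaving it outside $C$ with owner $z$. For this, $z$ receives $5$. The \emph{income} of an idle foot is the total amount that it would receive if it were doubled.

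\medskip
\noindent\emph{Clean-up.} Close every open component of the following kinds.
\begin{itemize}
\item A path of order $5$ or at least $7$, a cycle that is not bad, a path of even order with a marked link, or a $1$-path or $3$-path with two marked links. Lemma~\ref{lem:pat} gives a nonnegative gain.
\item A path of order $1$, $3$ or $6$ containing a pendant vertex. Use (a) or (b); the pendant vertex pays the cost, which is at most $3$.
\item A $3$-path linked to a poor foot. Use (a); that foot pays $1$.
\item A broom of span other than $4$ in which every twin leaf is pendant or has a marked link. Use (h), and let each of its $p$ pendant twin leaves pay $3$. If the broom has order $k$ and only twin leaves, the balance is at least $k-p\geq0$. Otherwise its span is at least $5$, so $k\geq p+4$, and the balance is at least $k-4(p+1)+3p\geq0$.
\end{itemize}
We clean up before and after each activation in Step~1, after each doubling in Step~2, and after each application of a rule in Step~3. A $3$-path closed in a clean-up is closed as soon as it appears, so it carries no advance.

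\medskip
\noindent\textit{Step 1: Using the initial code.}
Close by (g) every bad cycle of $R$ that has a neighbour in a lollipop.

Next consider each broom of span $4$. It contains a path $y-s-r-r'$ and another leaf $y'$ adjacent to $s$. Close these five vertices by putting $y,s,r$ in $C$, with $s$ owning $y'$ and $r$ owning $r'$. The gain is $1$. The other vertices of the broom are twin leaves, and they become open $1$-paths. For each of them that is not pendant, declare its edge to $s$ or $r$ to be a second link, and mark it.

From now on, an open component will always be a component of $R$, or a $1$-path left over from a broom, or the result of successively deleting twin leaves from a broom of span other than $4$. In particular, open $2$-paths, $4$-paths and cycles are components of $R$, and an open $3$-path is a component of $R$ or comes from a star.

Now activate, one at a time, the vertices $u,v$ of all lollipops and all body vertices. Suppose that $x_i$ has an open link when it is activated, and that $z_i$ is poor and has a link. By Lemma~\ref{lem:exch}(i), $x_i$ is not linked to a loose vertex, so it receives at least $2$. Pass this to $z_i$, which becomes rich. After this step we have the following property.
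\begin{itemize}
\item[(P1)] If a poor foot $z_i$ has an open link, then $x_i$ has no open link and has not been used as an anchor in a pattern.
\end{itemize}

\noindent\textit{Step 2: Removing crowded pairs.}
While some idle foot $z$ has a crowded pair of open links, double it. This foot is rich and has income at least $4$, so at most $1$ is missing. Take it from the foot $z'$ of Lemma~\ref{lem:crowd}, which has no open link once $z$ is doubled.

This happens at most once in each spider. Indeed, by Lemma~\ref{lem:exch}(iii), if $z=z_0$ then the outer feet have at most one link each, and if $z$ is outer then $z_0$ has no link and $z'$ is the other outer foot. Also, $z'$ has not paid for a $3$-path. So it can afford the payment. From now on the following holds.
\begin{itemize}
\item[(P2)] No idle foot has two links to the same open $4$-path, or a link to an open $2$-path together with another link to an open $2$-path or $3$-path.
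\end{itemize}

\noindent\textit{Step 3: Modifying the spiders.}
Apply the next two rules, in any order, as long as possible.

\smallskip
\emph{Rule A.} If a rich foot has income at least $5$, double it. Its credit and income cover the cost.

\smallskip
\emph{Rule B.} Suppose that a poor foot, say $z_1$, has a link $z_1y$ to an open component $K$ that is one of the following:
\begin{itemize}
\item[(1)] a $1$-path with a marked link, a $4$-path linked to two poor feet, or a star;
\item[(2)] a $2$-path or a bad cycle.
\end{itemize}
We modify the spider of $z_1$ so that it has no poor foot with an open link. Thus the rule is used at most once per spider, and the whole body is still in $C$ when it is used.

By Lemma~\ref{lem:exch}(ii) and (iii), $z_0$ is not linked to a broom of $R$, and $z_2$ is not linked to a broom of $R$ other than a star. Hence each of $z_0,z_2$ has income at least $2$ whenever it is idle and has an open link.

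If $z_0$ is idle and has no open link, divide its credit equally between $z_1$ and $z_2$, which become rich. Nothing else is needed. So assume that $z_0$ belongs to $C$ or has an open link.

\smallskip
\emph{Case a: $K$ is of type (1).} We put $y$ in a large component and let it own $z_1$. If $K$ is a $1$-path, put $y$ in $C$; it is adjacent to an anchor through its marked link. If $K$ is a $4$-path, use the pattern $1110$ starting at $y$. If $K$ is a star, put its centre, $y$ and a second leaf in $C$, and let the centre own a third leaf. Any other leaves become open $1$-paths, and the non-pendant ones get a marked second link to the centre, as in Step~1. In all three cases the cost is at most $4$, and $y$ owns no vertex of $K$. If $z_0$ is idle, it has no link to $K$, so it still has an open link.

Double $z_0$ if it is idle. Its credit and income cover at least $5$ of the cost $8$. Now remove $x_1$ from $C$, which is allowed by (P1) and recovers $8$, and let $x_0$ own $x_1$ instead of $z_0$. The vertices $z_0,x_0,x_2$ lie in a large component. Including the credit of $z_1$, we are left with at least $\frac32-4-3+8=\frac52$. Give this to $z_2$, which becomes rich if it was poor.

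\smallskip
\emph{Case b: $K$ is of type (2).} Replace $x_1$ by $z_1$ in $C$, as allowed by (P1), and activate $z_1$. This closes $K$, and $x_1$ has the two neighbours $x_0,z_1$ in $C$. If $K$ is a cycle, pattern (g) puts $z_1$ in a large component. If $K$ is a $2$-path, call $z_1$ \emph{special}, and also close by (c), with anchor $z_1$, every other open $2$-path that has a vertex adjacent to $z_1$.

To keep $x_0$ and $x_2$ in a large component, we need $z_0$ or $z_2$ in $C$. If one of them is already there, give the credit of $z_1$ to $z_2$, which becomes rich if it was poor. Otherwise pool the credits of the three feet. They started with $6$, and $z_1$ has just received $2$ for a $2$-path or at least $3$ for a cycle. The only possible expense so far is $1$, paid by $z_2$ in a clean-up that closed its link. Let $m$ be the present income of $z_0$.
\begin{itemize}
\item If $z_2$ has no open link, double $z_0$. The pool and $m$ cover the cost, unless $K$ is a $2$-path, $z_2$ has paid $1$, and $m=0$. In that situation the open links of $z_0$ have just been closed, so $z_0$ is linked to a $2$-path of $R$, while $z_2$ is linked to a $3$-path or a star of $R$. This contradicts Lemma~\ref{lem:exch}(iv).
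\item If $z_2$ has an open link and $m\geq3$, double $z_0$. The pool is at least $8$, so at least $3$ remains. Give it to $z_2$, which is now rich.
\item If $z_2$ has an open link and $m\leq2$, double $z_2$. At least $2$ remains. The foot $z_0$ has at most one open link, which goes to a $2$-path or to a $3$-path without marked links. A $2$-path is excluded by Lemma~\ref{lem:exch}(iv), applied to $z_1$ and $K$. A $3$-path linked to $z_0$ is a component of $R$. It is not linked to $z_2$, since otherwise the first clean-up would have closed it. So it carries no advance, and we close it by (a) at a cost of $1$.
\end{itemize}

Each application of Rule A doubles a new foot, so Step~3 terminates.

\medskip
\noindent\textit{Step 4: Closing the remaining components.}
Every unmarked open link now ends at a rich or poor foot, and every rich foot has income at most $4$. Thus no rich foot is linked to an open $1$-path, a twin leaf of an open broom, an open $6$-path, or an open $3$-path with a marked link.

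There is no open broom. Indeed, by the clean-up, one of its twin leaves would have an unmarked link, necessarily to a poor foot. By Lemma~\ref{lem:exch}(iii) the broom would be a star, and Rule B would apply. Since neither the clean-up nor Rule B applies, the open components are as follows.
\begin{itemize}
\item A $1$-path is linked to two poor feet. Use (a); each foot pays $3/2$.
\item A $6$-path has no pendant vertex, and all its links go to poor feet. By Lemma~\ref{lem:exch}(iii) it does not come from a broom, so it has two links. Use (b); each foot pays $1$.
\item A $3$-path is linked to two rich feet. In particular, all advances have been repaid. Use (a); each foot pays $1/2$.
\item Each end of a $4$-path is pendant or linked to an idle foot, and some end is pendant or linked to a rich foot. Use (b). That pendant vertex or rich foot pays $3$, and the pendant vertex or foot at the other end pays $1$.
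\item Each end of a $2$-path is pendant or linked to a rich foot, and not both ends are pendant, as $n\geq3$. Add one linked foot to $C$ and use (c). The net cost is $8-2=6$, and the pendant vertex or foot at each end pays $3$.
\item A bad cycle is linked to two rich feet. Use (f); each foot pays at most $5/2$.
\end{itemize}
A poor foot has at most one link, so it pays at most $3/2$. A rich foot linked to an open $2$-path, $4$-path or cycle has no other open link, by (P2) and the bound on its income. Any other rich foot has at most two open links, both to $3$-paths. So a rich foot pays at most $3$. A pendant vertex pays only when it is closed. No credit is overdrawn, and therefore $8|C|\leq5n+3\ell$.

\medskip
\noindent\textit{Step 5: Adjusting the special feet and checking the code.}
Let $z$ be a special foot, and let $ab$ be the $2$-path that made it special, with link $za$. At present $b\in C$ and $a\notin C$. Treat the special feet in the order in which they became special. If $z$ has no neighbour in $C$, do nothing. Otherwise replace $b$ by $a$ in $C$, and let $a$ own $b$. This does not change $|C|$, and no vertex other than $a$ relied on $b$.

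The $2$-path of a later special foot has no vertex adjacent to $z$, because it would have been closed when $z$ became special. Hence later adjustments do not affect $N[z]\cap C$. In the end, every special foot is isolated in $G[C]$ or has at least two neighbours in $C$, so it is an anchor.

All other code vertices of the spiders lie in large components. The same is true of the vertices $u,v$ of each lollipop, and of the code vertices chosen when a broom was split in Step~1 or in Case~a. A neighbour of an open component that belongs to the final code is a special foot or one of these vertices. So Lemma~\ref{lem:pat} applies to every pattern that we used and did not adjust. Every other vertex outside $C$ was explicitly given two neighbours in $C$ or an owner in a large component, and no vertex owns two vertices. By Lemma~\ref{lem:crit}, $C$ is an identifying code.
\end{proof}

The three exceptions are necessary, since $\M(C_k)=(k+3)/2$ for odd $k\geq7$~\cite{GMS06}. Taking $\ell=0$ and summing over components gives the following.

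\begin{corollary}\label{cor}
Let $G$ have order $n$, girth at least $5$ and minimum degree at least $2$. If no component of $G$ is $C_7$, $C_9$ or $C_{11}$, then $\M(G)\leq5n/8$. In particular, this bound holds whenever $G$ has minimum degree at least $3$.
\end{corollary}

\section{Constructions}\label{sec:cons}

Our examples combine the attached $7$-cycles of~\cite{FL22} with the attached $5$-cycles of~\cite{BFH15}.

\begin{definition}
Let $a\geq1$ and $b\geq0$, with $(a,b)\neq(1,0)$. Take a path $v_1-\ldots-v_a$ and join each $v_i$ by one edge to its own copy of $C_7$. Then join $v_1$ by one edge to each of $b$ copies of $C_5$. We denote the resulting graph by $G_{a,b}$.
\end{definition}

The graph $G_{a,b}$ is connected and has order $8a+5b$, girth at least $5$ and minimum degree $2$.

\begin{proposition}\label{prop}
We have $\M(G_{a,b})\geq5a+3b$.
\end{proposition}

\begin{proof}
Let $C$ be an identifying code. The four vertices of degree $2$ in a copy of $C_5$ need distinct nonempty subsets of the code vertices of that copy. So the copy contains at least three vertices of $C$.

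Let $Q=q_0-\ldots-q_6-q_0$ be the $7$-cycle attached to $v_i$, with $q_0$ adjacent to $v_i$. We show that $Q+v_i$ contains at least five vertices of $C$. If $v_i\notin C$, this follows from $\M(C_7)=5$. Otherwise, suppose that $|C\cap V(Q)|\leq3$. To separate $q_j$ from $q_{j+1}$ for $1\leq j\leq5$, the code must meet each of the pairs
\[
\{q_0,q_3\},\quad\{q_1,q_4\},\quad\{q_2,q_5\},\quad\{q_3,q_6\},\quad\{q_4,q_0\}.
\]
The middle three are disjoint, so $q_0\notin C$. Hence $C\cap V(Q)$ is $\{q_2,q_3,q_4\}$ or $\{q_3,q_4,q_5\}$. Then $q_6$ or $q_1$ is not dominated, a contradiction.
\end{proof}

\begin{corollary}
For every $n\geq36$, the maximum of $\M(G)$ over all connected graphs $G$ of order $n$, girth at least $5$ and minimum degree at least $2$ is $\lfloor5n/8\rfloor$.
\end{corollary}

\begin{proof}
Write $n=8a+5b$ with $0\leq b\leq7$. Then $a\geq1$ and $\lfloor5n/8\rfloor=5a+3b$. Apply Corollary~\ref{cor} and Proposition~\ref{prop}.
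\end{proof}

The coefficient of $\ell$ in Theorem~\ref{thm:main} cannot be lowered either, since $\M(K_{1,\ell})=\ell$ and the bound for this graph is $\ell+5/8$.

\section{Conclusion}\label{sec:conclu}

For connected graphs of girth at least $5$ and minimum degree at least $2$, the ratio $\M(G)/n$ exceeds $5/8$ only for $C_7$, $C_9$ and $C_{11}$, and it equals $5/8$ infinitely often. In particular, $C_7$ is the only connected graph that attains the bound $5n/7$ of~\cite{BFH15}. It would be interesting to describe all graphs with ratio exactly $5/8$.

For minimum degree at least $3$, our bound improves the earlier ones, but we have no reason to think that it is sharp. We have not settled the question from~\cite{BFH15} of whether $\M(G)\leq n/2$ holds for these graphs.

\begin{thebibliography}{9}

\bibitem{BFH15} C.~Balbuena, F.~Foucaud and A.~Hansberg. Locating-dominating sets and identifying codes in graphs of girth at least 5. \emph{Electron. J. Combin.} 22(2):P2.15, 2015.

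\bibitem{BCHL04} N.~Bertrand, I.~Charon, O.~Hudry and A.~Lobstein. Identifying and locating-dominating codes on chains and cycles. \emph{European J. Combin.} 25:969--987, 2004.

\bibitem{CFHL} D.~Chakraborty, F.~Foucaud, M.~A.~Henning and T.~Lehtil\"a. Identifying codes in triangle-free graphs of bounded maximum degree. arXiv:2403.17877.

\bibitem{FL22} F.~Foucaud and T.~Lehtil\"a. Revisiting and improving upper bounds for identifying codes. \emph{SIAM J. Discrete Math.} 36, 2022. arXiv:2204.05250.

\bibitem{FP12} F.~Foucaud and G.~Perarnau. Bounds for identifying codes in terms of degree parameters. \emph{Electron. J. Combin.} 19:P32, 2012.

\bibitem{GMS06} S.~Gravier, J.~Moncel and A.~Semri. Identifying codes of cycles. \emph{European J. Combin.} 27:767--776, 2006.

\bibitem{KCL98} M.~G.~Karpovsky, K.~Chakrabarty and L.~B.~Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory} 44:599--611, 1998.

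\bibitem{MS89} W.~McCuaig and B.~Shepherd. Domination in graphs with minimum degree two. \emph{J. Graph Theory} 13:749--762, 1989.

\bibitem{R96} B.~Reed. Paths, stars and the number three. \emph{Combin. Probab. Comput.} 5:277--295, 1996.

\end{thebibliography}

\end{document}
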